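\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\begin{center}
{\LARGE Endvertices of induced nets\\[2mm] in non-hamiltonian claw-free graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A \textit{net} is a triangle with a pendant edge at each vertex.
Chiba and Fujisawa proved Broersma's conjecture that a $2$-connected claw-free graph of order $n$ is hamiltonian if all endvertices of its induced nets have degree at least $(n-2)/3$.
We lower this bound to $(n-3)/4$ outside one explicit family of non-hamiltonian graphs, and to $(n-2)/8$ for $3$-connected graphs with $n\ge 43$.
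Both bounds and the number $43$ are best possible.
We also show that, for every $k\ge2$, a $k$-connected non-hamiltonian claw-free graph has $k+1$ endvertices of induced nets which are pairwise at distance at least three.
\end{abstract}

\section{Introduction}

A graph is \textit{claw-free} if $K_{1,3}$ is not one of its induced subgraphs.
A \textit{net} is obtained from a triangle by attaching a pendant edge to each vertex, and its three vertices of degree one are its \textit{endvertices}.
We call a vertex of a graph $G$ a \textit{net-end} if it is an endvertex of some induced net of $G$.
A $2$-connected claw-free graph of order $n$ is hamiltonian if its minimum degree is at least $\frac{n-2}3$ (Matthews and Sumner \cite{MS}), and also if it has no induced net (Duffus, Gould and Jacobson \cite{DGJ}).
Broersma \cite{Br} conjectured a common generalization.
It was proved up to an additive constant by \v{C}ada, Li, Ning and Zhang \cite{CLNZ}, and in full by Chiba and Fujisawa.

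\begin{thm}[Chiba and Fujisawa \cite{CF}]\label{CF}
A $2$-connected claw-free graph of order $n$ whose net-ends all have degree at least $\frac{n-2}3$ is hamiltonian.
\end{thm}

Our first result is a strengthening in which degrees do not appear.
A set of vertices is \textit{scattered} if its members are pairwise at distance at least three, that is, if their closed neighborhoods are pairwise disjoint.
Let $\E$ be the family of all spanning subgraphs of line graphs $L(K)$, where $K$ is obtained from $K_{2,3}$ by attaching pendant edges, at least one to each of the three vertices of degree two.
No graph in $\E$ is hamiltonian (see Theorem \ref{HN}).

\begin{thm}\label{scat}
Let $k\ge 2$ and let $G$ be a $k$-connected non-hamiltonian claw-free graph.
\begin{itemize}
\item[\normalfont i)] $G$ has a scattered set of $k+1$ net-ends.
\item[\normalfont ii)] If $G\notin\E$, then $G$ has a scattered set of four net-ends.
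\end{itemize}
\end{thm}

A scattered set of size $t$ has degree sum at most $n-t$.
Hence the case $k=2$ of i) implies Theorem \ref{CF}, and ii) gives the following.

\begin{cor}\label{quarter}
Let $G$ be a $2$-connected claw-free graph of order $n$.
If every net-end of $G$ has degree at least $\frac{n-3}4$, then $G$ is hamiltonian or $G\in\E$.
\end{cor}

Our second result determines the bound for $3$-connected graphs.
(For $4$-connected graphs, a well-known conjecture of Matthews and Sumner predicts that no degree condition is needed.)

\begin{thm}\label{eighth}
Let $G$ be a $3$-connected claw-free graph of order $n\ge 43$.
If every net-end of $G$ has degree at least $\frac{n-2}8$, then $G$ is hamiltonian.
\end{thm}

To see that Corollary \ref{quarter} is sharp, take a cycle $a_1b_1a_2b_2a_3b_3a_1$ and a vertex $z$ joined to $a_1,a_2,a_3$.
Attach $d-1$ pendant edges to each $b_i$ and $d-2$ to $z$, where $d\ge3$.
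The line graph is $2$-connected, and has order $n=4d+4$ and minimum degree $d=\frac{n-4}4$.
It is not hamiltonian, since no closed trail contains $b_1,b_2,b_3$ and $z$.
It has exactly three $2$-cuts, and after their removal one component is adjacent to all six removed vertices.
Therefore it is not in $\E$.

For Theorem \ref{eighth}, we label the Petersen graph $\Pi$ as follows.
Its vertices are $1,2,3,4$ and the six unordered pairs $ij$ of these numbers, and $ij$ is adjacent to $i$, to $j$ and to the complementary pair.
Attach a nonempty set $I_X$ of pendant edges to each vertex $X$ of $\Pi$.
The line graph of the result is not hamiltonian.
Fix $\Lambda\subseteq\{1,2,3,4\}$.
For each vertex $Y$ with a neighbor in $\Lambda$, partition $I_Y$ into sets $A_{i,Y}$ of size at least two, one for each neighbor $i\in\Lambda$.
For each such edge $e=iY$, delete from the line graph the adjacencies between $e$ and the edges at $Y$ outside $A_{i,Y}$.
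Call the resulting graph $G$.

Every neighborhood in $G$ is covered by two complete graphs, so $G$ is claw-free.
For each vertex $Y$ of $\Pi$, the edges at $Y$ other than those leading to $\Lambda$ form a complete subgraph of order at least three, and these ten subgraphs cover $V(G)$.
They are linked along the fifteen edges of $\Pi$, and each deleted vertex of $G$ affects at most one link.
Hence $G$ is $3$-connected.
No vertex of $I_i$ with $i\in\Lambda$ is a net-end.
Indeed, the triangle of the net would consist of some $iY$ and two vertices of $A_{i,Y}$, and these two have the same closed neighborhood.
We now make two choices.
\begin{itemize}
\item Let $\Lambda=\{1,2,3,4\}$, $|I_i|=m-1$ and $|A_{i,Y}|=m$, where $m\ge2$.
Then $n=16m+11$, and every net-end has degree at least $2m+1=\frac{n-3}8$.
\item Let $\Lambda=\{1,2\}$, $|I_1|=|I_2|=1$, $|A_{1,12}|=|A_{2,12}|=2$, and $|I_X|=3$ for $X\ne1,2,12$.
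Then $n=42$, and every net-end has degree at least $5=\frac{n-2}8$.
\end{itemize}
Thus neither the degree bound nor the number $43$ can be lowered.

If arbitrary vertices are allowed in place of net-ends, Theorem \ref{scat} i) becomes a theorem of Ainouche, Broersma and Veldman \cite{ABV}.
The non-hamiltonian $2$-connected claw-free graphs of minimum degree at least $n/4$ were described by Li \cite{Li}.
Lai, Shao and Zhan \cite{LSZ} proved that a $3$-connected claw-free graph of order $n\ge196$ and minimum degree greater than $\frac{n+5}{10}$ is hamiltonian; see \cite{CLX,Ch17} for extensions.
So restricting the degree condition to net-ends costs nothing for $2$-connected graphs, but it moves the threshold from about $n/10$ to about $n/8$ for $3$-connected graphs.
Degree conditions restricted to induced subgraphs of large claw-free graphs are also studied by Chen \cite{Ch21}.
We have not been able to compare our statements with those two papers, and we use nothing from them.

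Like \cite{CLNZ,CF}, we use the closure of Ryj\'a\v{c}ek and look for nets in the parts of $G$ which the closure makes complete.
Combining the closure with Catlin's reduction and with theorems on closed trails through prescribed vertices is the established approach to minimum degree conditions (see \cite{LSZ,CLX}).
Section \ref{prel} lists the results that we quote, and Section \ref{lemmas} contains four lemmas.
Theorems \ref{scat} and \ref{eighth} are proved in Sections \ref{kconn} and \ref{threeconn}, respectively.
Theorem \ref{CF} is not used.

\section{Preliminaries}\label{prel}

Graphs are finite and simple, while multigraphs may have parallel edges.
We write $N_G(v)$, $N_G[v]$ and $d_G(v)$ for the neighborhood, the closed neighborhood and the degree of $v$.
Contraction keeps parallel edges and deletes loops.
A matching is \textit{induced} if no edge joins two of its edges.
A vertex set, or a trail, \textit{dominates} the edges which have an end in it.
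A single vertex counts as a closed trail, and a closed trail which dominates all edges is called a \textit{DCT}.

The \textit{closure} $\cl(G)$ of a claw-free graph $G$ is obtained by repeatedly choosing a vertex whose neighborhood is connected but not complete, and making this neighborhood complete.

\begin{thm}[Ryj\'a\v{c}ek \cite{Ry}]\label{Ry}
The closure of a claw-free graph $G$ is well defined and equals $L(H)$ for a triangle-free graph $H$.
It is hamiltonian if and only if $G$ is.
\end{thm}

\begin{thm}[Harary and Nash-Williams \cite{HN}]\label{HN}
A graph with at least three edges has a DCT if and only if its line graph is hamiltonian.
\end{thm}

We take $H$ without isolated vertices and identify $V(G)$ with $E(H)$.
If $G$ is $k$-connected, then so is $L(H)$, and hence
\begin{equation}\label{ess}
\text{every edge cut of $H$ with an edge on each side has size at least $k$.}
\end{equation}
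The next statement is Lemma 3(4) of \cite{CLNZ}, expressed in terms of $H$.

\begin{prop}[\cite{CLNZ}]\label{region}
Let $G$ be a $2$-connected claw-free graph and let $H$ be as in Theorem \ref{Ry}.
Any two edges of $H$ with a common end $r$ are joined in $G$ by a path whose internal vertices are pendant edges of $H$ at $r$.
\end{prop}

A multigraph $F$ of order at least two is \textit{collapsible} if each even subset of $V(F)$ is the set of vertices of odd degree in some connected spanning subgraph of $F$.
Cycles of length two and three are collapsible.
So is the graph $K_{3,3}^-$, which is $K_{3,3}$ minus an edge (see \cite{CF}).

\begin{prop}[Catlin \cite{Ca}]\label{Ca}
Let $F$ be a collapsible subgraph of a multigraph $Q$, and let $T$ be a closed trail of $Q/F$ through the contracted vertex.
Then $Q$ has a closed trail containing $V(F)$ and all the other vertices of $T$.
\end{prop}

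\begin{thm}[Catlin, Han and Lai \cite{CHL}]\label{CHL}
If a connected graph $Q$ of minimum degree at least three has no collapsible subgraph, then $|E(Q)|\le 2|V(Q)|-5$.
\end{thm}

\begin{thm}[Lov\'asz {\cite[Problem 6.67]{Lo}}]\label{Lo}
Three independent edges of a $3$-connected graph lie on a common cycle, unless their deletion disconnects the graph.
\end{thm}

\begin{thm}[Chen, Lai, Li, Li and Mao \cite{CLLLM}]\label{twelve}
Let $S$ be a set of at most $12$ vertices of a $3$-edge-connected multigraph $Q$.
Then $Q$ has a closed trail containing $S$, or $Q$ can be contracted to the Petersen graph so that the preimage of every vertex meets $S$.
\end{thm}

\section{Lemmas}\label{lemmas}

A connected claw-free graph with three vertices of degree one is known to contain an induced net (see, e.g., \cite{Ke}).
The following refinement is our only source of net-ends.

\begin{lm}\label{leaves}
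Let $G$ be a connected claw-free graph and let $c_1,\dots,c_t$ be distinct vertices of degree one, where $t\ge3$.
Then $G$ has a scattered set of $t$ net-ends $u_1,\dots,u_t$ such that $u_i$ and $c_j$ are at distance at least three whenever $i\neq j$.
\end{lm}

\begin{proof}
Let $F$ be a minimal connected induced subgraph containing $c_1,\dots,c_t$.
Every other vertex $v$ of $F$ is a cut vertex of $F$.
By claw-freeness, $F-v$ has exactly two components, and the neighbors of $v$ in each of them are pairwise adjacent.
Since $F$ is not a path, walking in $F$ from $c_i$ we reach a first vertex $x_i$ with $d_F(x_i)\ge3$.
Let $L_i$ be the path traversed, without $x_i$.
It is a component of $F-x_i$.
Hence the sets $V(L_i)\cup\{x_i\}$ are pairwise disjoint, and $K_i=N_F(x_i)\setminus V(L_i)$ consists of at least two pairwise adjacent vertices.

Take distinct $v,v'\in K_i$.
Choose a neighbor of $v$ in the component of $F-v$ which avoids $x_i$, and likewise for $v'$.
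These two vertices, the triangle $x_ivv'$ and the neighbor of $x_i$ on $L_i$ induce a net.
Thus $L_i$ contains a net-end of $G$.
Let $u_i$ be the net-end of $G$ on $L_i$ which is nearest to $c_i$ along $L_i$.
For $j\ne i$, the set $V(L_j)\cup\{x_j\}$ contains $N_G[c_j]$ and $u_j$, and it has no neighbor on $L_i$.
So it remains to show that $u_i$ and $u_j$ have no common neighbor.

Suppose that $z$ is one.
Then $z\notin V(F)$, so $z$ is not adjacent to $c_i$, and $u_i\ne c_i$.
Extend $L_i$ by $x_i$ and a vertex $v\in K_i\setminus\{x_j\}$ to an induced path $R$.
As $v$ lies on a triangle of $F$, it is not on $L_j$.
Hence $R$ avoids $N_G[u_j]$.
Since there is no claw at $z$, the neighbors of $z$ on $R$ are pairwise adjacent.
Since there is no claw at $u_i$, they are exactly $u_i$ and one of its two neighbors on $R$.
Neither of them is an end of $R$.
Therefore these two vertices, the two vertices next to them on $R$, $z$ and $u_j$ induce a net.
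One of its endvertices lies on $L_i$ nearer to $c_i$ than $u_i$, a contradiction.
\end{proof}

The next lemma is a version for closed trails of arguments of Veldman \cite{Ve} and of \cite{ABV}.

\begin{lm}\label{matching}
Let $T$ be a closed trail with at least one edge in a graph $K$, and suppose that no closed trail dominates a proper superset of the edges dominated by $T$.
Let $D$ be a component of $K-V(T)$ which has an edge and is joined to $T$ by at least $k\ge2$ edges.
Then $K$ has an induced matching of size $k+1$.
\end{lm}

\begin{proof}
Call $U\subseteq V(T)$ \textit{sufficient} if it dominates every edge dominated by $T$.
By assumption,
\begin{equation}\label{suff}
\text{no closed trail contains both a sufficient set and a vertex of $D$.}
\end{equation}
In particular, no vertex of $T$ has two neighbors in $D$.
So there are distinct vertices $v_1,\dots,v_k$ of $T$ with neighbors in $D$.
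We number them so that $T$ splits into trails $T_i$ from $v_i$ to $v_{i+1}$, where $v_{k+1}=v_1$.
Split each $T_i$ into a trail $A_i$ from $v_i$ to some vertex $x_i$ and a trail $B_i$ from $x_i$ to $v_{i+1}$.
Do this so that $U=\bigcup_iV(B_i)$ is sufficient and, subject to this, $\sum_i|E(B_i)|$ is minimum.

Each $B_i$ has an edge, since otherwise replacing $T_i$ by a path through $D$ contradicts \eqref{suff}.
By minimality, the first edge of $B_i$ cannot be moved to $A_i$.
Hence $x_i$ occurs only once in $B_1,\dots,B_k$ together, and there is an edge $e_i=x_iy_i$ with $y_i\notin U$.
In particular $x_i,y_i\notin\{v_1,\dots,v_k\}$.

For $i\ne j$, let $W_{ij}$ be the trail which follows $T$ from $x_i$ to $v_j$, passes along a path through $D$ to $v_i$, and follows $T$ backwards to $x_j$.
It contains $U$ and has no edge of $A_i$ or $A_j$.
By \eqref{suff},
\begin{equation}\label{walk}
\text{every walk from $x_i$ to $x_j$ uses an edge of $W_{ij}$.}
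\end{equation}
So $A_1,\dots,A_k$ are pairwise vertex-disjoint.
Let $T_i'$ be the trail from $x_i$ to $v_i$ obtained from $T$ by omitting $A_i$.
Then $x_i$ occurs on $T_i'$ only as its first vertex, and so $e_i$ lies neither on $T_i'$ nor on any $W_{ij}$.
By \eqref{walk}, $y_i\notin V(A_j)$ for $j\ne i$, and hence $y_i\notin V(T_i')$.
Neither end of $e_i$ has a neighbor in $D$, since otherwise $T_i'$ could be closed through $D$, contrary to \eqref{suff}.
It follows that $y_i\notin V(D)$ and $y_i\notin V(W_{ij})$.

By \eqref{walk}, $e_i$ and $e_j$ are disjoint, and an edge joining them must lie on $W_{ij}$.
Such an edge would be $x_ix_j$ and would be the first edge of $B_i$, but $x_j$ is not on $B_i$.
Thus $e_1,\dots,e_k$ and any edge of $D$ form an induced matching.
\end{proof}

From now on, $G$ is a $2$-connected non-hamiltonian claw-free graph of order $n$, and $H$ is a triangle-free graph with $L(H)=\cl(G)$.
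A \textit{quotient} is a multigraph $Q$ obtained by partitioning $V(H)$ into sets which induce connected subgraphs, and contracting each set.
We call these sets, which are the vertices of $Q$, its \textit{parts}, and we regard $E(Q)$ as a subset of $E(H)=V(G)$.
For a part $X$, let $E_X$ be the set of edges of $H$ with an end in $X$, let $I_X$ be the set of those with both ends in $X$, and let $w(X)=|I_X|$.
Thus
\[
|E_X|=w(X)+d_Q(X)\qquad\text{and}\qquad n=|E(Q)|+\sum_Xw(X).
\]
A part $X$ is \textit{trivial} if $|X|=1$.
It is \textit{black} if it is nontrivial, or if $X=\{r\}$ where $d_H(r)\ge3$ and $r$ has a neighbor of degree two in $H$.
The other parts are \textit{white}.
A \textit{good trail} of $Q$ is a DCT which contains all black parts.
By Theorems \ref{Ry} and \ref{HN}, $H$ itself has no good trail.
A quotient is \textit{critical} if it has no good trail and, subject to this, has as few parts as possible.

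\begin{lm}\label{critical}
A critical quotient $Q$ has the following properties.
\begin{itemize}
\item[\normalfont i)] $Q$ has no collapsible subgraph. In particular, it is simple and contains no triangle and no $K_{3,3}^-$.
\item[\normalfont ii)] $Q$ is $2$-edge-connected, and one side of each edge cut of size two is a single part. No two parts of degree two are adjacent.
\item[\normalfont iii)] Every trivial part has degree at least three.
\item[\normalfont iv)] Let $G$ be $k$-connected. If $A\subseteq V(Q)$ contains a black part or two adjacent parts, and $Q-A$ has an edge, then at least $k$ edges leave $A$. If $k\ge3$, then $Q$ is $3$-edge-connected.
\end{itemize}
\end{lm}

\begin{proof}
Clearly $Q$ has at least two parts.
If we merge a connected set of two or more parts, then the new part is black, the other parts keep their colors, and the new quotient has a good trail.
So i) follows from Proposition \ref{Ca}.

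By \eqref{ess}, one side of a bridge of $Q$ is a trivial part of degree one, which is white.
After merging it with its neighbor we find a good trail, and this trail is good in $Q$ too.
Hence $Q$ is $2$-edge-connected, and by i) it has at least four parts.
Suppose that an edge cut of size two has at least two parts on each side.
Both sides are connected.
If we merge either side, then a good trail contains the new part and dominates the edges of the other side, so it uses both edges of the cut.
The two trails obtained in this way combine into a good trail of $Q$, a contradiction.
This proves ii).

Let $X$ be a trivial part of degree two.
Then $X$ is white.
Its two neighbors have degree at least three by ii), so they are black.
Merging $X$ with a neighbor amounts to suppressing $X$.
A good trail of the new quotient therefore gives a good trail of $Q$.
This proves iii).

If the union of the parts in $A$ spans an edge of $H$, then the first assertion of iv) follows from \eqref{ess}.
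Otherwise $A$ contains a black part $\{r\}$, all of whose edges leave $A$.
If $s$ is a neighbor of $r$ of degree two, then $d_H(r)\ge d_G(rs)\ge k$.
The second assertion follows from the first together with ii) and iii).
\end{proof}

A quotient is \textit{proper} if it is simple, contains no triangle and no $K_{3,3}^-$, and all its trivial parts have degree at least three.
Critical quotients are proper, and so is any quotient isomorphic to the Petersen graph.

\begin{lm}\label{shield}
Let $Y$ be a part of degree at least three in a proper quotient $Q$.
There are pairwise disjoint sets $P(Y,X)\subseteq I_Y$, where $X\in N_Q(Y)$, such that each edge $e=YX$ of $Q$ satisfies one of the following.
\begin{itemize}
\item[\normalfont i)] There is a net-end $u\in P(Y,X)\cup\{e\}$ of $G$ with $N_G[u]\cap E_Y\subseteq P(Y,X)\cup\{e\}$. In particular, $N_G[u]\subseteq P(Y,X)\cup E_X$.
\item[\normalfont ii)] $X$ is nontrivial, and $I_X$ contains a net-end of $G$.
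\item[\normalfont iii)] $X$ is trivial, every member of $E_X\setminus\{e\}$ is a net-end of $G$, and the end of $e$ in $Y$ has degree at least three in $H$.
\end{itemize}
\end{lm}

\begin{proof}
No trivial part has degree one, so each pendant edge of $H$ has both ends in one part.
Proposition \ref{region} therefore shows that $G[E_Y]$ is connected, that $G[E_X]$ is complete if $X$ is trivial, and that $e=YX$ has a neighbor in $I_X$ in the graph $G$ if $X$ is nontrivial.
Since $Q$ is simple and triangle-free,
\begin{equation}\label{anti}
\text{$E_X\setminus\{e\}$ and $E_Y\setminus\{e\}$ are disjoint, and no edge of $G$ joins them.}
\end{equation}
Obtain $G_Y$ from $G[E_Y]$ by adding, for each edge $e=YX$ of $Q$, a new vertex $e^*$ adjacent only to $e$.
As $e$ has a neighbor in $E_X\setminus\{e\}$, it follows from \eqref{anti} that $G_Y$ is claw-free.

We first show how to turn an induced net of $G_Y$ into one of $G$.
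Each vertex $e^*$ of the net, where $e=YX$, is an endvertex.
If $X$ is nontrivial, replace $e^*$ by a neighbor of $e$ in $I_X$.
If $X$ is trivial, replace $e^*$ by an edge $XZ$ of $Q$ with $Z\ne Y$; note that $Z\notin N_Q(Y)$.
If the parts $Z$ used here are distinct, then the new vertices are pairwise disjoint edges of $H$, and by \eqref{anti} we obtain an induced net of $G$.
Distinct parts $Z$ can be chosen even when one of them is prescribed.
Indeed, at most three trivial parts $X_1,X_2,X_3$ are involved, and each has at least two neighbors other than $Y$.
A choice $Z_1$ for $X_1$ fails to extend only if $N_Q(X_2)=N_Q(X_3)=\{Y,Z_1,Z_2\}$ for some $Z_2$, and then $Q$ contains $K_{3,3}^-$.

Apply Lemma \ref{leaves} to $G_Y$ and the vertices $e^*$, and let $u_e$ be the net-end assigned to $e^*$.
For $e=YX$ put $P(Y,X)=N_{G_Y}[u_e]\cap I_Y$.
These sets are pairwise disjoint, and $N_{G_Y}[u_e]$ contains no edge of $Q$ other than $e$.
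If $u_e\ne e^*$, then the replacement above shows that $u_e$ is a net-end of $G$, and i) holds.
If $u_e=e^*$, then it gives the net-ends required in ii) or iii).
In this case $e$ also lies on a triangle of $G[E_Y]$, so its end in $Y$ has degree at least three.
\end{proof}

When i) holds, we say that $Y$ \textit{shields} $X$, and we write $u(Y,X)$ for such a net-end $u$.

\section{Proof for the $k$-connected graphs}\label{kconn}

In this section we prove Theorem \ref{scat}.
Let $Q$ be a critical quotient and let $V_2$ be the set of its parts of degree two.
By Lemma \ref{critical}, these parts are nontrivial and pairwise nonadjacent, and suppressing them gives a loopless $3$-edge-connected multigraph $Q'$.

We \textit{mark} all nontrivial parts, and all trivial black parts which have no neighbor in $V_2$.
Obtain $Q^+$ from $Q$ by attaching a pendant edge to each marked part.
A DCT of $Q^+$ would have an edge and contain all marked parts.
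It would then contain the neighbors of $V_2$ as well, and so be a good trail of $Q$.
Hence $Q^+$ has no DCT.

An \textit{item} is a set consisting of one marked part or of two adjacent unmarked parts.

\begin{claim}\label{items}
Let $J_1,\dots,J_t$ be disjoint items, no two of which are joined by an edge of $Q$.
If each item has a neighbor of degree at least three outside it, then $G$ has a scattered set of $t$ net-ends.
\end{claim}

\begin{proof}
For each $i$, choose an edge $Y_iX_i$ of $Q$ with $X_i\in J_i$, $Y_i\notin J_i$ and $d_Q(Y_i)\ge3$.
If $J_i$ consists of one trivial part $\{r\}$, we choose an edge $rs$ with $d_H(s)=2$.
This is allowed because $\{r\}$ has no neighbor in $V_2$, and it forces alternative i) of Lemma \ref{shield}.

If $Y_i$ shields $X_i$, let $u_i=u(Y_i,X_i)$.
Otherwise Lemma \ref{shield} gives a net-end $u_i$ which lies in $I_{X_i}$ or is the edge joining the two parts of $J_i$.
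In every case
\[
N_G[u_i]\subseteq P(Y_i,X_i)\cup\bigcup_{X\in J_i}E_X .
\]
The items are pairwise nonadjacent, so no $Y_i$ belongs to an item.
Hence the sets on the right are pairwise disjoint.
\end{proof}

\noindent\textbf{Case 1.}\quad $|V_2|\ge4$, or $|V_2|=3$ and $Q-V_2$ is disconnected.
\medskip

Here $k=2$ by Lemma \ref{critical} iv), and Claim \ref{items} gives a scattered set of $|V_2|$ net-ends.
It remains to show that $G\in\E$ when $|V_2|=3$.
Since $Q'$ is $3$-edge-connected, $Q-V_2$ has exactly two components, and each part in $V_2$ is adjacent to both.
Merging each component gives a quotient isomorphic to $K_{2,3}$ whose parts of degree two are nontrivial.
For each part $X$ of this quotient, turn the members of $I_X$ into pendant edges at $X$.
Edges adjacent in $H$ remain adjacent, so $G\in\E$.

\medskip
\noindent\textbf{Case 2.}\quad $|V_2|\le2$, or $|V_2|=3$ and $Q-V_2$ is connected.
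\medskip

We first find a closed trail $T_0$ of $Q$ which has an edge and contains $V_2$.
If $|V_2|\le2$, it exists by $2$-edge-connectivity.
If $|V_2|=3$, replace each vertex of $Q'$ of degree $t$ by $K_t$, attaching its $t$ edges to distinct vertices.
The new graph is $3$-connected, since deleting two vertices destroys at most two edges of $Q'$ and leaves each $K_t$ nonempty.
By Theorem \ref{Lo}, it has a cycle through the three edges corresponding to $V_2$, and this cycle yields $T_0$.

Among the closed trails of $Q^+$ which dominate all edges dominated by $T_0$, let $T$ dominate the most edges.
Then $T$ has an edge, and it contains $V_2$ because these parts are marked.
As $T$ is not a DCT, some component $D$ of $Q^+-V(T)$ has an edge.
By Lemma \ref{critical} ii) and iv), applied to $V(D)\cap V(Q)$, at least $m=\max\{k,3\}$ edges join $D$ to $T$.
By Lemma \ref{matching}, $Q^+$ has an induced matching of size $m+1$.
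From each of its edges take one marked end if there is one, and both ends otherwise.
This gives $m+1$ disjoint and pairwise nonadjacent items.

Each of these items has a neighbor of degree at least three outside it.
This is clear for a part in $V_2$.
If all neighbors of a part outside $V_2$ were in $V_2$, then this part would have degree three in $T_0$, which is impossible.
Finally, the two parts of a larger item are trivial, so by Lemma \ref{critical} i) and iii) the item has at least four neighbors outside it.
Now Claim \ref{items} gives a scattered set of $\max\{k+1,4\}$ net-ends.
This completes the proof of Theorem \ref{scat}.
\qed

\section{Proof for the $3$-connected graphs}\label{threeconn}

If $n\ge43$, then $d=\lceil\frac{n-2}8\rceil$ satisfies $d\ge6$ and $n\le8d+2$.
So Theorem \ref{eighth} is a consequence of the following.

\begin{thm}\label{order}
Let $d\ge6$ be an integer, and let $G$ be a $3$-connected non-hamiltonian claw-free graph of order $n$ in which every net-end has degree at least $d$.
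Then $n\ge8d+3$.
\end{thm}

\noindent\textit{Proof.}\quad
In any proper quotient $Q$ of minimum degree at least three, we may apply Lemma \ref{shield} to every part.
Put $p(Y,X)=|P(Y,X)|$. Then
\begin{gather}
\sum_{X\in N_Q(Y)}p(Y,X)\le w(Y)\quad\text{for every part $Y$},\label{pack}\\
p(Y,X)+w(X)+d_Q(X)\ge d+1\quad\text{if $Y$ shields $X$}.\label{pay}
\end{gather}
Moreover, for every black part $X$,
\begin{equation}\label{black}
\text{all neighbors of $X$ shield $X$,\quad or $I_X$ contains a net-end,\quad or $d_Q(X)\ge d$.}
\end{equation}
Indeed, suppose that Lemma \ref{shield} iii) holds for $X=\{r\}$, and let $s$ be a neighbor of $r$ of degree two.
Then $rs\ne e$, so $rs$ is a net-end, and its degree is at most $d_Q(X)$.

Now let $Q$ be a critical quotient.
It is $3$-edge-connected by Lemma \ref{critical} iv).
A \textit{cover} is a set of parts which contains all black parts and dominates all edges of $Q$.
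No closed trail of $Q$ contains a cover.

\medskip
\noindent\textbf{Case 1.}\quad Every cover has at least $13$ parts.
\medskip

For each part $X$, define
\[
\mu(X)=\frac34w(X)+\frac14\sum_{Y\in N_Q(X)}p(Y,X)+2d_Q(X)-6\ \ge0 .
\]
By \eqref{pack} and Theorem \ref{CHL},
\[
\sum_X\mu(X)\le\sum_Xw(X)+4|E(Q)|-6|V(Q)|\le n-15 .
\]
So it suffices to prove that $\sum_X\mu(X)\ge8d-12$.
Call an edge $XZ$ of $Q$ \textit{thin} if $X$ and $Z$ are white and $d_Q(X)+d_Q(Z)\le d+1$.

\begin{claim}\label{charge}
If $X$ is black, then $\mu(X)\ge\frac34(d-2)$.
If $XZ$ is thin, then $\mu(X)\ge\frac12(d-2)$, and $Z$ is the only white neighbor of $X$.
\end{claim}

\begin{proof}
Let $t=d_Q(X)\ge3$, and suppose that $X$ is black.
In the first two cases of \eqref{black} we have
\[
\mu(X)\ge\tfrac34(d+1-t)+2t-6\ge\tfrac34(d-2).
\]
In the first case this follows from \eqref{pay} for three neighbors, and in the second from $w(X)+t\ge d+1$.
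In the third case $\mu(X)\ge2d-6\ge\frac34(d-2)$.

A thin edge $XZ$ has degree at most $d-1$ in $G$, so it is not a net-end.
By Lemma \ref{shield}, each neighbor $Y\ne Z$ of $X$ shields $X$, and \eqref{pay} gives $p(Y,X)\ge d+1-t>0$.
Hence $Y$ is nontrivial, and $\mu(X)\ge\frac12(d+1-t)+2t-6\ge\frac12(d-2)$.
\end{proof}

Let $S_0$ consist of the black parts and one end of each thin edge, and let $W$ be the set of white parts which lie on no thin edge.
By Claim \ref{charge},
\[
\sum_{X\notin W}\mu(X)\ge\tfrac34(d-2)|S_0|,
\]
and each edge not dominated by $S_0$ joins two parts of $W$ with degree sum at least $d+2$.
Let $S_1$ be the set of parts in $W$ of degree at least $\max\{5,\frac{d+2}2\}$.
Each $X\in S_1$ satisfies $\mu(X)\ge\max\{4,d-4\}$.

If $d\ge7$, then $S_0\cup S_1$ is a cover.
Both $\frac34(d-2)$ and $\max\{4,d-4\}$ are at least $\frac{8d-12}{13}$, and we are done.

Let $d=6$, so that we need $\sum_X\mu(X)\ge36$.
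Let $W_4$ be the set of parts in $W$ of degree four, and put $q=|W_4|$.
Each of these parts has $\mu\ge2$, so we may assume that $q\le17$.
By the Erd\H{o}s--Szekeres bound, a triangle-free graph on $\binom{a+1}2$ or more vertices has an independent set of size $a$, and $\binom{a+1}2\le3a+1$ for $0\le a\le5$.
Hence $W_4$ contains an independent set $J$ with $3|J|\ge q-3$.
Since $S_0\cup S_1\cup(W_4\setminus J)$ is a cover,
\[
\sum_X\mu(X)\ge3|S_0\cup S_1|+2q\ge3(13-q+|J|)+2q\ge36 .
\]

\medskip
\noindent\textbf{Case 2.}\quad There is a cover $S$ with $|S|\le12$.
\medskip

By Theorem \ref{twelve}, $Q$ can be contracted to the Petersen graph $\Pi$ so that the preimage $Q_Y$ of each $Y\in V(\Pi)$ meets $S$.
Then each $Q_Y$ contains at most three members of $S$.
We regard $\Pi$ as a proper quotient of $H$.

\begin{claim}\label{allblack}
Every part of $\Pi$ is black.
\end{claim}

\begin{proof}
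Suppose that $X$ is white.
Then $X$ is trivial, so it is also a white part of $Q$, and $S'=(S\setminus\{X\})\cup N_Q(X)$ is a cover.
Let $C$ be a hamiltonian cycle of $\Pi-X$.
Fix $Y\ne X$, let $e_1,e_2$ be the edges of $C$ at $Y$, and let $e_3$ be the third edge at $Y$.
The set $S_Y=S'\cap V(Q_Y)$ satisfies $1\le|S_Y|\le4$.
We show that $Q_Y$ has a trail which contains $S_Y$ and joins the ends of $e_1$ and $e_2$.
These nine trails and the edges of $C$ then form a closed trail containing $S'$, which is a contradiction.

Form $Q^*$ from three disjoint copies of $Q_Y$ and new vertices $z_1,z_2,z_3$, by joining $z_i$ to the end of $e_i$ in each copy.
Any two of the $z_i$ are joined by three edge-disjoint paths, one through each copy.
By Menger's theorem in $Q$, each vertex of a copy has three edge-disjoint paths to $\{z_1,z_2,z_3\}$.
So $Q^*$ is $3$-edge-connected.
Let $S^*$ be the union of the three copies of $S_Y$.

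Suppose that $Q^*$ contracts to the Petersen graph so that every preimage meets $S^*$.
Delete three vertices of the Petersen graph whose preimages together contain $z_1,z_2,z_3$.
Seven vertices and at least six edges remain.
The preimage of each remaining component lies in one copy of $Q_Y$, so the component has at most four vertices and is a tree.
But a disconnected forest on seven vertices has at most five edges, a contradiction.

By Theorem \ref{twelve}, $Q^*$ therefore has a closed trail containing $S^*$.
It uses exactly two of the three edges leaving each copy, and it misses an edge at $z_3$.
Its portion in the corresponding copy is the required trail.
\end{proof}

From now on, $w$, $p$ and shielding refer to the quotient $\Pi$.
Call a part $X$ \textit{heavy} if $I_X$ contains a net-end, and \textit{light} otherwise.
By Claim \ref{allblack} and \eqref{black}, a light part is shielded by all its neighbors.
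Put $h=d-2\ge4$ and $f(X)=h-w(X)$, and let $f(A)=\sum_{X\in A}f(X)$ for $A\subseteq V=V(\Pi)$.
Since $n=15+10h-f(V)$, we have to show that
\begin{equation}\label{goal}
f(V)\le2h-4 .
\end{equation}

\begin{claim}\label{ineq}\leavevmode
\begin{itemize}
\item[\normalfont i)] If $Y$ is heavy and has $j$ light neighbors, then $f(Y)\le\min\{0,1-j\}$.
\item[\normalfont ii)] If $A$ is a set of light neighbors of $Y$, then $f(\{Y\}\cup A)\le h$.
\item[\normalfont iii)] If $C$ is a nonempty connected set of light parts, then $f(C)\le h-2(|C|-1)$.
\end{itemize}
\end{claim}

\begin{proof}
Let $Y$ be heavy and let $c\in I_Y$ be a net-end.
As $N_G[c]\subseteq E_Y$, we have $w(Y)\ge h$.
If $u(Y,X)\in I_Y$ for some light neighbor $X$, then $p(Y,X)\ge d$ by Lemma \ref{shield} i), and so $f(Y)\le-2\le 1-j$.
Otherwise $u(Y,X)$ is the edge $YX$ for each light neighbor $X$.
Since the sets $P(Y,X)$ are disjoint, $c$ is adjacent in $G$ to at most one of these $j$ edges.
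Hence $d\le(w(Y)-1)+(3-j)+1$, which proves i).

By \eqref{pack} and \eqref{pay}, $w(Y)+\sum_{X\in A}w(X)\ge|A|h$, which is ii).

Let $X$ and $Y$ be adjacent light parts.
Then both $u(Y,X)$ and $u(X,Y)$ are the edge $e=XY$.
So $N_G(e)\subseteq P(Y,X)\cup P(X,Y)$, and $p(Y,X)+p(X,Y)\ge h+2$.
Summing over a spanning tree of $C$ and using \eqref{pack}, we get $\sum_{X\in C}w(X)\ge(|C|-1)(h+2)$.
This is iii).
\end{proof}

Let $\Lambda$ be the set of light parts.
The estimates below all follow from Claim \ref{ineq}.
Heavy parts may be omitted from them, because these parts have $f\le0$.

\medskip
\noindent\textbf{Subcase 2.1.}\quad $\Lambda$ is independent.
\medskip

If $\Lambda$ is contained in the neighborhood of a part, then $f(V)\le h\le2h-4$.
Assume that it is not.
In $\Pi$, two nonadjacent vertices have exactly one common neighbor, each neighborhood is a maximal independent set, and independent sets have size at most four.
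Hence $\ell=|\Lambda|\in\{3,4\}$, and the pairs in $\Lambda$ have distinct common neighbors.
These form a set $B$ of $\binom\ell2$ heavy parts, each with $f\le-1$.
Summing Claim \ref{ineq} ii) over $B$ gives $(\ell-1)f(\Lambda)+f(B)\le\binom\ell2h$, and so
\[
(\ell-1)f(V)\le\tbinom\ell2h+(\ell-2)f(B)\le\tbinom\ell2(h-\ell+2).
\]
For $\ell=4$ this is \eqref{goal}.
For $\ell=3$ it gives $f(V)\le\frac{3h-3}2<2h-3$, and \eqref{goal} follows since $f(V)$ is an integer.

\medskip
\noindent\textbf{Subcase 2.2.}\quad $\Lambda$ is not independent.
\medskip

Let $C$ be the vertex set of a largest component of $\Pi[\Lambda]$.
As $\Pi$ is edge-transitive, we may label it as in the introduction so that $12,34\in C$.
Then $\Lambda'=\Lambda\setminus C$ is contained in $\{13,14,23,24\}$.

Suppose that $|C|\ge3$, so that $f(C)\le h-4$.
By symmetry we may assume that $1\in C$, and then $\Lambda'\subseteq\{23,24\}$.
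If $\Lambda'=\emptyset$, then \eqref{goal} is clear.
Otherwise the part $2$ is heavy, and $f(V)\le f(C)+f(\{2\}\cup\Lambda')\le2h-4$.

Finally, let $|C|=2$.
Then $f(C)\le h-2$, and the parts $1,2,3,4$ are heavy.
Up to symmetry there are six possibilities for $\Lambda'$:
\[
\begin{array}{l|l}
\Lambda' & \text{estimate}\\ \hline
\emptyset & f(V)\le f(C)\le h-2\\[1mm]
\{13\} & f(V)\le f(C)+f(13)+f(1)+f(3)\le 2h-4\\[1mm]
\{13,14\} & f(V)\le f(C)+f(\{1,13,14\})+f(3)+f(4)\le 2h-4\\[1mm]
\{13,24\} & f(V)\le f(C)+f(\{13,24\})\le 2h-4\\[1mm]
\{13,14,24\} & 2f(V)\le f(C)+f(\{13,24\})+\sum_{i\in\{1,4\}}\bigl(f(N_\Pi[i])+f(i)\bigr)\le 4(h-2)\\[1mm]
\{13,14,23,24\} & 2f(V)=\sum_{i=1}^4\bigl(f(N_\Pi[i])+f(i)\bigr)\le 4(h-2)
\end{array}
\]
In each of them \eqref{goal} holds.
This completes the proof of Theorem \ref{order}, and hence of Theorem \ref{eighth}.
\qed

\end{document}
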